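\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsfonts}

\newcommand{\pr}{\par\vspace{3mm}\noindent [{\bf Proof}]\qquad}
\newcommand{\prend}{\hfill\rule[-2pt]{3pt}{6pt}\par\vspace{3mm}}
\newcommand{\1}{{\bf 1}}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\CA}{{\cal A}}
\newcommand{\CL}{{\cal L}}
\newcommand{\CK}{{\cal K}}
\newcommand{\la}{\lambda}
\newcommand{\be}{\beta}
\newcommand{\ep}{\varepsilon}
\newcommand{\Env}{{\rm Env}}

\newtheorem{thm}{Theorem}
\newtheorem{prn}[thm]{Proposition}
\newtheorem{cry}[thm]{Corollary}
\newtheorem{lmm}[thm]{Lemma}
\newtheorem{rmk}[thm]{Remark}

\begin{document}

\title{Simple vertex operator algebras generated by their Griess algebras,
with infinitely many moduli and prescribed growth}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
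Let $V$ be a simple vertex operator algebra with $\dim V_0=1$ and $V_1=0$
which is generated by its Griess algebra $V_2$. In several important cases
$V_2$ determines $V$. We show that in general no finite part of $V$ does so,
even together with the character, and even if the character converges on the
whole unit disc. For every central charge we construct such algebras, with
eight generators, depending on infinitely many parameters. They are not
finitely presented and are not defined over any field of finite transcendence
degree. We also show that $\log\dim V_{\leq n}$ can have any prescribed upper
rate of growth above $n^{15/16}$.\\
\\
Keywords: Vertex operator algebra; Griess algebra; finite generation; growth.
\end{abstract}

\section{Introduction}
Let $V=\oplus_{n=0}^{\infty}V_n$ be a vertex operator algebra (VOA) over $\C$,
with vertex operators $Y(v,z)=\sum v_nz^{-n-1}$, vacuum $\1$ and Virasoro
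element $\omega$. Throughout, the definition includes the condition
$\dim V_n<\infty$. When $V_0=\C\1$ and $V_1=0$, the product $u_1v$ makes $V_2$
a commutative algebra, the Griess algebra of $V$. More generally, by the
$N$-truncation of $V$ we mean the graded space $V_{\leq N}=\oplus_{n\leq N}V_n$
together with $\1$, $\omega$ and all those products $u_kv$ of its homogeneous
elements which have weight at most $N$. A truncation is described by finitely
many structure constants.

A small truncation often determines the whole algebra. Dong, Griess and Lam
\cite{DGL} characterized the moonshine VOA by its Griess algebra among
holomorphic $C_2$-cofinite VOAs of central charge $24$. Jiang, Lam and Yamauchi
\cite{JLY} proved a uniqueness theorem for simple VOAs generated by Ising
vectors of $\sigma$-type. Linshaw's universal $W_\infty$-algebra \cite{Lin}
needs infinitely many strong generators, but it is finitely generated and has
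only two parameters. Finite generation has general consequences as well: it
makes the automorphism group algebraic \cite{DG}. This leads to two questions.
Is a finitely generated simple VOA, in particular one generated by its Griess
algebra, determined by one of its truncations? Does finite generation restrict
the growth of $\dim V_n$, as it does for groups and algebras?

There are flexible constructions by means of correlation functions. Roitman
\cite{R2} embedded any commutative algebra with a nondegenerate invariant form
in the weight two space of a simple vertex algebra, but he does not obtain
finite dimensional weight spaces. The recent paper \cite{Gap} obtains finite
dimensional weight spaces, and arbitrarily large gaps below the first primary
field, but the resulting characters diverge at every positive temperature. As
far as we know, the two questions have remained open. We answer both in the
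negative.

\begin{thm}\label{main}
Let $c\in\C$ and $N\geq 2$, and let $f$ be a positive function with
$f(n)/n^{15/16}\to\infty$. There are continuum many pairwise nonisomorphic
simple self-dual VOAs $V$ of central charge $c$ with the following properties.
\begin{itemize}
\item[(1)] $V_0=\C\1$, $V_1=0$, and $V$ is generated by eight elements of $V_2$.
\item[(2)] They all have the same character and isomorphic $N$-truncations. In
particular, they have the same Griess algebra.
\item[(3)] None of them has a form over a subfield of $\C$ of finite
transcendence degree, and none is finitely presented.
\item[(4)] $\displaystyle\limsup_{n\to\infty}\frac{\log\dim V_{\leq n}}{f(n)}=1$.
\end{itemize}
The same holds with (4) replaced by either of the following, where
$g:\N\to\N$ is arbitrary.
\begin{itemize}
\item[(4a)] $\log\dim V_{\leq n}=O(n^{15/16})$.
\item[(4b)] $\dim V_n\geq g(n)$ for all $n\geq 2$.
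\end{itemize}
\end{thm}

\begin{rmk}
In case (4a), $\sum(\dim V_n)q^n$ converges for $|q|<1$. Taking $f$ linear, and
using (4b), we see that every number in $[0,1]$ occurs as the radius of
convergence. We do not claim that the exponent $15/16$ is optimal. We also prove
nothing about rational VOAs. These are finitely generated \cite{DZ}, and Dong,
Gao, Ren and Zhu \cite{DGRZ} ask whether they are strongly finitely generated.
That question is not settled here.
\end{rmk}

We take a Lie algebra of fields in a lattice VOA and change its central terms.
Ashihara and Miyamoto \cite{AM} used a rescaling of this kind, for a single
central element, to deform central charges. Our Lie algebra has an infinite
dimensional centre, so the scalar becomes a linear functional, much as a
character of the weight zero algebra is chosen in \cite{R2}. Producing many
quotients from a large centre in a finitely generated object goes back to
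P.~Hall's work on soluble groups \cite{H}. The main point of this paper is a
choice of generators for which the weight spaces stay small although
infinitely many central terms are free.

\section{Deformation of central terms}

\subsection{A Lie conformal algebra}
Let $\Lambda\cong\sqrt2A_3$ be the lattice spanned by $\la_1,\dots,\la_4$ with
$$\la_1+\la_2+\la_3+\la_4=0,\quad \langle\la_i,\la_i\rangle=4,\quad
\langle\la_i,\la_{i+1}\rangle=-2,\quad\langle\la_i,\la_{i+2}\rangle=0,$$
the indices being read modulo $4$. Let $B$ be the dual space of
$\C\otimes\Lambda$. We extend the form to $H=(\C\otimes\Lambda)\oplus B$ by
$\langle B,B\rangle=0$ and $\langle\be,\la\rangle=\be(\la)$. Define
$\be_{ij}\in B$ by
$$\langle\be_{ij},\la_k\rangle=\delta_{ik}-\delta_{jk}.$$

The lattice construction \cite{FLM} gives a VOA
$$U=S(t^{-1}H[t^{-1}])\otimes\C[\Lambda]$$
of central charge $6$, the tensor product of $V_\Lambda$ and a Heisenberg VOA
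of rank $3$. All inner products in $\Lambda$ are even, so we use the trivial
cocycle. We have $U_0=\C\1$ and $U_1=H(-1)\1$. For $h\in H$ put
$$h^+(z)=\sum_{k\geq1}h(-k)z^{k-1},\qquad
E(h,z)=\exp\Big(\sum_{k\geq1}h(-k)\frac{z^k}{k}\Big).$$

By Li's theorem \cite{Li}, an $\N$-graded VOA with $V_0=\C\1$ and $L(1)V_1=0$
has a unique invariant bilinear form with $(\1,\1)=1$, and this form is
symmetric. On $U$ it satisfies $(h(n)u,v)=-(u,h(-n)v)$ and
$(e^\la,e^{-\la})=\pm1$. Invariance gives
\begin{equation}\label{form}
(u,v)\1=(-1)^n\sum_{k=0}^{n}\frac1{k!}\,(L(1)^ku)_{2n-1-k}\,v
\qquad(u,v\in U_n).
\end{equation}

We will use the three elements
$$a^{(1)}=\be_{12}(-1)\be_{34}(-1)\1,\quad
a^{(2)}=\be_{13}(-1)\be_{24}(-1)\1,\quad
a^{(3)}=\be_{14}(-1)\be_{23}(-1)\1.$$
Since $B$ is isotropic, they are primary of weight $2$ and their vertex
operators commute. Let $B_i=\{\be\in B\mid\langle\be,\la_i\rangle=0\}$, a space
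of dimension $2$, and set $P_i=S(B_i(-1))e^{\la_i}$.

\begin{lmm}\label{action}
Homogeneous elements of $P_i$ are primary. Write
$a^{(s)}=\be'(-1)\be(-1)\1$, where $\be$ is the factor whose indices do not
include $i$. Then for $w\in P_i$,
$$a^{(s)}_0w=\langle\be',\la_i\rangle\,\be(-1)w\in P_i,\qquad
a^{(s)}_nw=0\quad(n\geq1).$$
\end{lmm}

\pr
For $\gamma\in B_i$ and $n\geq1$, the operator $[L(n),\gamma(-1)]=\gamma(n-1)$
kills $P_i$. This proves the first assertion. The second follows from
$$Y(a^{(s)},z)w=\big(\langle\be',\la_i\rangle z^{-1}+\be'^{+}(z)\big)\be^+(z)w.$$
\prend

Now let
$$R=\C[x_1,x_2,x_3,y_1,y_2,y_3,y_4]/(y_1^2,y_2^2,y_3^2,y_4^2).$$
With $R$-bilinear products and $R$ in weight zero, $U\otimes R$ is an
$\N$-graded vertex algebra. Consider the eight elements of weight two
\begin{equation}\label{gens}
\omega\otimes1,\qquad a^{(s)}\otimes x_s\ \ (s=1,2,3),\qquad
e^{\la_i}\otimes y_i\ \ (i=1,\dots,4).
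\end{equation}
Let $\CA$ be the vertex subalgebra which they generate. Let $\CL\subseteq\CA$
be the Lie conformal algebra which they generate, that is, the smallest
subspace containing them and closed under $L(-1)$ and the products $u_nv$ with
$n\geq0$. Its weight zero space lies in $\1\otimes R$, so it is central and is
killed by $L(-1)$.

Both $\CA$ and $\CL$ are graded by weight and by the monomials of $R$. We write
$\C[x]=\C[x_1,x_2,x_3]$. For $S\subseteq\{1,2,3,4\}$ put
$y_S=\prod_{i\in S}y_i$, and let $\CA_{S,n}$ and $\CL_{S,n}$ be the
intersections of $\CA$ and $\CL$ with $U_n\otimes\C[x]y_S$. The first lemma
below controls their $R$-components and the second their $U$-components.

\begin{lmm}\label{degree}
Suppose that $a^{(s)}$ has a factor $\be_{kl}(-1)$ with $k,l\notin S$. Then
every element of $\CA_{S,n}$ has degree at most $n$ in $x_s$. Moreover
$\CA_{\emptyset,1}=0$.
\end{lmm}

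\pr
Let $\CA'$ be the span of the products of modes of the seven primary elements
in (\ref{gens}), applied to $\1$. The commutator of $L(m)$ with a mode of one
of these is a multiple of another mode of the same element. Hence $\CA'$ is
stable under $L(m)$ for $m\geq-1$, and $\CA$ is spanned by the vectors
$L(-m_1)\cdots L(-m_r)w$ with $m_j\geq2$ and $w\in\CA'$. It is therefore enough
to treat such a product $w$ of modes.

Suppose that $w$ contains $p$ modes of $a^{(s)}$, and that the $e^{\la_i}$
occurring in it are those with $i\in S$. The modes of $\be_{kl}$ commute with
all operators in $w$, and $\be_{kl}(m)\1=0$ for $m\geq0$. So each of the $p$
modes of $a^{(s)}$ contributes a factor $\be_{kl}(-m)$ with $m\geq1$, which can
be moved to the left. As $U$ has no negative weights, $w$ is zero or has weight
at least $p$.

If $S=\emptyset$, both factors of every $a^{(s)}$ contribute in this way. So
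weight one does not occur.
\prend

For $|S|\leq1$ the lemma applies to all three $s$. For $|S|=2$ it applies to
one $s$, which is the same for $S$ and for its complement $S^c$.

\begin{lmm}\label{poly}
We have $\dim\CL_{\emptyset,n}\leq4$. For $S\neq\emptyset$ there is a subspace
$W_{S,n}\subseteq U_n$ such that
$$\CL_{S,n}\subseteq W_{S,n}\otimes\C[x]y_S,\qquad
\dim W_{S,n}\leq(n+1)^{3|S|-1}.$$
\end{lmm}

\pr
Let ${\cal B}$ be the span of $\1\otimes1$ and of all derivatives of the first
four elements in (\ref{gens}). It is a Lie conformal subalgebra. Put
$$M=\sum_i\sum_{k\geq0}L(-1)^kP_i\otimes\C[x]y_i.$$
By Lemma \ref{action}, $b_nM\subseteq M$ for $b\in{\cal B}$ and $n\geq0$. By
the commutator formula the same is true of the Lie conformal algebra
${\cal M}$ generated by $M$. Thus $\CL\subseteq{\cal B}+{\cal M}$, which gives
the first assertion.

The space ${\cal M}$ is spanned by the products
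$v^1_{n_1}\cdots v^{r-1}_{n_{r-1}}v^r$ of elements of $M$. Since $y_i^2=0$, the
$U$-components of $\CL_{S,n}$ are linear combinations of coefficients of
products $\prod_{i\in S}Y(w_i,z_i)\1$ with $w_i\in P_i$, taken in some order.
The coefficients of $\exp(b_i(-1))e^{\la_i}$, regarded as a power series in
$b_i\in B_i$, span $P_i$. Moving the annihilation operators to the right, we
obtain
$$\prod_{i\in S}Y\big(\exp(b_i(-1))e^{\la_i},z_i\big)\1
=\rho(b,z)\prod_{i\in S}\exp(b_i^+(z_i))E(\la_i,z_i)\,e^{\la_S},$$
where $\la_S=\sum_{i\in S}\la_i$ and $\rho(b,z)$ is a scalar series.

Omit the factor $\rho(b,z)$. The weight $n$ component of what remains is a
$U_n$-valued polynomial in the $3|S|$ coordinates $(b_i,z_i)$. It is
homogeneous of degree $n-\langle\la_S,\la_S\rangle/2\leq n$ and does not depend
on the order of the factors. Let $W_{S,n}$ be the span of its coefficients.
There are at most $(n+1)^{3|S|-1}$ of them.
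\prend

\subsection{Deformed vertex algebras}
We recall the enveloping vertex algebra \cite[\S4.7]{K}, \cite{P}. Let $\CK$ be
an $\N$-graded Lie conformal algebra such that $\CK_0$ is central and killed by
the translation operator, and let $\phi$ be a linear functional on $\CK_0$.
There is a universal vertex algebra $\Env(\CK,\phi)$ receiving a homomorphism
of Lie conformal algebras from $\CK$ which sends each $z\in\CK_0$ to
$\phi(z)\1$. It is generated by the image of $\CK$. By the
Poincar\'e--Birkhoff--Witt theorem it is isomorphic, as a graded vector space,
to the symmetric algebra of $\oplus_{n>0}\CK_n$.

Let $\phi:R\to\C$ be any linear functional, not necessarily multiplicative. We
regard it as a functional on $\CL_0\subseteq\1\otimes R$. In $\Env(\CL,\phi)$,
the image of $\omega$ is a Virasoro element of central charge $6\phi(1)$. Its
modes $\omega_0$ and $\omega_1$ give the translation and the grading, because
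they do so on $\CL$. Hence all ideals are graded, and a proper ideal has no
component of weight zero. So there is a unique simple quotient, which we denote
by $V(\phi)$. It is generated by the images of (\ref{gens}), and
$V(\phi)_0=\C\1$. For general $\phi$ its weight spaces may be infinite
dimensional.

Define an invariant form on $U\otimes R$ by
$$(u\otimes r,\,v\otimes r')_\phi=(u,v)\,\phi(rr'),$$
and let $d_n(\phi)$ be the rank of its restriction to $\CL_n\times\CA_n$.

\begin{lmm}\label{basic}
(1) If all $d_n(\phi)$ with $n\geq1$ are finite, then, coefficientwise,
$$\sum_n(\dim V(\phi)_n)q^n\leq\prod_{n\geq1}(1-q^n)^{-d_n(\phi)}.$$
(2) Let $u,v\in\CL_n$ with $n\geq1$. The right side of (\ref{form}), computed
from their images in $V(\phi)$, equals $(u,v)_\phi\1$. In particular,
$\dim V(\phi)_n$ is at least the rank of $(\,,\,)_\phi$ on
$\CL_n\times\CL_n$.\\
(3) $V(\phi+\psi)$ is a graded subquotient of $V(\phi)\otimes V(\psi)$.
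\end{lmm}

\pr
(1) The radical $J$ of $(\,,\,)_\phi$ on $\CA$ is a graded ideal of $\CA$,
since the form is invariant and $\omega\in\CA$. Pairing with $\1$ shows that
$\phi(J_0)=0$. So $I=J\cap\CL$ is an ideal of $\CL$ on whose weight zero space
$\phi$ vanishes, and $\dim(\CL/I)_n=d_n(\phi)$. Now $\Env(\CL/I,\phi)$ is a
nonzero quotient of $\Env(\CL,\phi)$, and therefore maps onto $V(\phi)$.

(2) That expression involves only products with nonnegative index. It can thus
be computed in $\CL$ and then mapped to $V(\phi)$.

(3) The map $v\mapsto v\otimes\1+\1\otimes v$ is a homomorphism of Lie
conformal algebras from $\CL$ to $V(\phi)\otimes V(\psi)$. It sends $z\in\CL_0$
to $(\phi+\psi)(z)\,\1\otimes\1$. The vertex subalgebra generated by its image
is a nonzero quotient of $\Env(\CL,\phi+\psi)$, so it maps onto $V(\phi+\psi)$.
\prend

\subsection{Dimensions of weight spaces}
We now choose the functionals. For integers $p,j\geq0$ and $F\in\C[x]$, let
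$\ep_{p,j}(F)$ be the coefficient of $x_1^p(x_2-j)^px_3^p$ in the Taylor
expansion of $F$ at $(0,j,0)$. It has the following two properties.
\begin{itemize}
\item[(a)] $\ep_{p,j}$ vanishes on every monomial in which some $x_s$ has
exponent less than $p$.
\item[(b)] The form $(F,G)\mapsto\ep_{p,j}(FG)$ has rank at most $(p+1)^3$,
since $\ep_{p,j}$ vanishes on the ideal
$(x_1^{p+1},(x_2-j)^{p+1},x_3^{p+1})$.
\end{itemize}

By a parameter we mean an array $t=(t_{p,j})_{p,j\geq0}$ of complex numbers
with only finitely many nonzero entries for each $p$. By (a), the sum
$\ell_t=\sum t_{p,j}\ep_{p,j}$ is a well defined functional on $\C[x]$. Define
$\phi_{c,t}$ by
$$\phi_{c,t}(1)=c/6,\qquad
\phi_{c,t}(Fy_1y_2y_3y_4)=\ell_t(F)\quad(F\in\C[x]),$$
and let it vanish on the other monomials of $R$. We write
$V(c,t)=V(\phi_{c,t})$ and
$$\mu_t(n)=\#\{(p,j)\mid p\leq2n,\ t_{p,j}\neq0\}.$$

\begin{prn}\label{upper}
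There is an absolute constant $C_0$ such that
$$d_n(\phi_{c,t})\leq C_0\big(n^{14}+\mu_t(n)\,n^8\big)\qquad(n\geq1).$$
Moreover, $V(c,t)$ is a simple self-dual VOA of central charge $c$ with
$V(c,t)_1=0$.
\end{prn}

\pr
We bound the contribution of each $\CL_{S,n}$ to the rank.

Suppose that $|S|\leq1$. Then $\dim\CL_{S,n}\leq(n+1)^5$ by Lemmas \ref{degree}
and \ref{poly}.

For $S\neq\emptyset$, the space $\CL_{S,n}$ pairs only with $\CA_{S^c,n}$. Let
$X,X'\subseteq\C[x]$ be subspaces with
$$\CL_{S,n}\subseteq W_{S,n}\otimes Xy_S,\qquad
\CA_{S^c,n}\subseteq U_n\otimes X'y_{S^c}.$$
Then the contribution of $S$ is at most $\dim W_{S,n}$ times the rank of
$\ell_t(FG)$ on $X\times X'$.

Suppose that $|S|\geq3$. By Lemma \ref{degree} we may take for $X'$ the
polynomials of degree at most $n$ in each variable. The contribution is at most
$(n+1)^{11}(n+1)^3$, whatever $t$ is.

Suppose that $|S|=2$. By Lemma \ref{degree} there is an $s$ such that we may
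take for both $X$ and $X'$ the polynomials of degree at most $n$ in $x_s$. By
(a), only the terms of $\ell_t$ with $p\leq2n$ can be nonzero on $XX'$. By (b),
the contribution is at most $(n+1)^5\mu_t(n)(2n+1)^3$.

This proves the bound, and $V(c,t)$ is a VOA by Lemma \ref{basic}(1).

Since $U_1$ has lattice degree zero, $\CL_{S,1}$ vanishes unless $S$ is empty
or the whole set. In these two cases it is contained in, or pairs only with,
$\CA_{\emptyset,1}=0$. Hence $d_1=0$ and $V(c,t)_1=0$. Li's theorem now gives a
nonzero invariant form, which is nondegenerate by simplicity.
\prend

Put $D_{c,t}(n)=\log\dim V(c,t)_{\leq n}$. We say that $t$ is sparse up to $n$
if $\mu_t(m)\leq2m+1$ for $1\leq m\leq n$.

\begin{cry}\label{stable}
There is an absolute constant $C_1$ with the following properties.\\
(1) If $t'$ is sparse up to $n$, then $D_{c,t'}(n)\leq C_1n^{15/16}$, and for
every parameter $t$,
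$$|D_{c,t+t'}(n)-D_{c,t}(n)|\leq C_1n^{15/16}.$$
(2) If $t$ has finite support, then $D_{c,t}(n)=O(n^{15/16})$.
\end{cry}

\pr
Suppose that $d_m(\phi)\leq Cm^{14}$ for $1\leq m\leq n$. By Lemma
\ref{basic}(1) with $q=e^{-\tau}$, for every $\tau>0$ we have
$$\log\dim V(\phi)_{\leq n}\leq n\tau+
C\sum_{k\geq1}\frac1k\sum_{m\geq1}m^{14}e^{-\tau km}\leq n\tau+C'\tau^{-15},$$
where $C'$ depends only on $C$. Take $\tau=n^{-1/16}$. With Proposition
\ref{upper}, this gives (2) and the first assertion of (1).

By Lemma \ref{basic}(3), $D_{c,t+t'}\leq D_{c,t}+D_{0,t'}$ and
$D_{c,t}\leq D_{c,t+t'}+D_{0,-t'}$. This gives the remaining assertion.
\prend

We next show that the parameters survive in the simple quotient.

\begin{prn}\label{lower}
For $p,q\geq0$ and $r\geq p$ there are elements $u^{p,q},v^{p,r}\in\CL_{p+2}$
such that, for all $c$ and $t$,
\begin{equation}\label{pair}
(u^{p,q},v^{p,r})_{\phi_{c,t}}
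=\pm\sum_jt_{p,j}\binom{q+r}{p}j^{\,q+r-p}.
\end{equation}
Here $0^0=1$ and the sign depends only on $p$. They are iterated products of
$2p+q+2$ and $r+2$ of the generators (\ref{gens}), respectively. Consequently,
$$\dim V(c,t)_{p+2}\geq\#\{j\geq1\mid t_{p,j}\neq0\}.$$
\end{prn}

\pr
By Lemma \ref{action},
$$w=(a^{(1)}_0)^p(a^{(2)}_0)^q(a^{(3)}_0)^pe^{\la_1}
=\be_{34}(-1)^p\be_{24}(-1)^q\be_{23}(-1)^pe^{\la_1}.$$
Hence $Y(w,z)e^{\la_2}$ equals
$$z^{-2}\be_{34}^+(z)^p\big(z^{-1}+\be_{24}^+(z)\big)^q
\big(z^{-1}+\be_{23}^+(z)\big)^pE(\la_1,z)e^{\la_1+\la_2}.$$
The coefficient of $z^{-2-p-q}$ is a product with nonnegative index. So
$$u^{p,q}=\be_{34}(-1)^pe^{\la_1+\la_2}\otimes x_1^px_2^qx_3^py_1y_2
\in\CL_{p+2}.$$

Similarly, for $w'=(a^{(2)}_0)^re^{\la_3}=(-\be_{24}(-1))^re^{\la_3}$ we have
\begin{equation}\label{series}
Y(w',z)e^{\la_4}=z^{-2}\big(z^{-1}-\be_{24}^+(z)\big)^r
E(\la_3,z)e^{\la_3+\la_4}.
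\end{equation}
Let $v\in U_{p+2}$ be the coefficient of $z^{p-2-r}$. This exponent is
negative, so $v^{p,r}=v\otimes x_2^ry_3y_4$ lies in $\CL_{p+2}$.

The operator $\be_{34}(1)$ acts on (\ref{series}) as multiplication by
$\langle\be_{34},\la_3\rangle z=z$. Therefore $\be_{34}(1)^pv=e^{\la_3+\la_4}$,
and
$$(u^{p,q},v^{p,r})_{\phi_{c,t}}
=(-1)^p(e^{\la_1+\la_2},e^{\la_3+\la_4})\,\ell_t(x_1^px_2^{q+r}x_3^p).$$
This is (\ref{pair}).

Let $m$ be the number of $j\geq1$ with $t_{p,j}\neq0$. Suppose that
$\sum_{q<m}\alpha_qu^{p,q}$ is orthogonal to all $v^{p,r}$. For $r>p$ the
pairing has the form $\sum_{j\geq1}Q_j(r)j^r$, where the $Q_j$ are polynomials.
So all $Q_j$ vanish. The coefficient of $r^p$ in $Q_j$ is a nonzero multiple of
$t_{p,j}\sum_q\alpha_qj^q$. Thus the polynomial $\sum_{q<m}\alpha_qT^q$ has $m$
distinct roots and is zero. The last assertion now follows from Lemma
\ref{basic}(2).
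\prend

\section{Proof of the main theorem}

\subsection{Growth}
We first arrange the growth, using only the entries $t_{p,j}$ with $j\geq1$.

\begin{prn}\label{growth}
Let $c$ and $f$ be as in Theorem \ref{main}. There is a parameter $t^*$, with
entries in $\{0,1\}$ and with $t^*_{p,0}=0$ for all $p$, such that
$\limsup D_{c,t^*}(n)/f(n)=1$.
\end{prn}

\pr
Write $\delta(n)=C_1n^{15/16}$, so that $\delta=o(f)$. Start with $t^{(0)}=0$
and $n_0=p_0=0$. We construct parameters $t^{(k)}$ of finite support and
integers $n_{k-1}<m_k\leq n_k$ such that
\begin{equation}\label{greedy}
D_{c,t^{(k)}}(n)\leq f(n)\quad(n\geq m_k),\qquad
D_{c,t^{(k)}}(n_k)\geq f(n_k)-\delta(n_k).
\end{equation}

Suppose that $t^{(k-1)}$ is given. By Corollary \ref{stable}(2) there is
$m_k>n_{k-1}$ with $D_{c,t^{(k-1)}}(n)\leq f(n)$ for all $n\geq m_k$. Choose
$p_k>\max(2m_k,p_{k-1})$, and change the entries at $(p_k,1),(p_k,2),\dots$
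from $0$ to $1$, one at a time. By Proposition \ref{lower}, the dimension in
weight $p_k+2$ tends to infinity. So there is a first step after which the
inequality $D(n)\leq f(n)$ fails for some $n=n_k\geq m_k$. Let $t^{(k)}$ be the
parameter just before this step. A parameter with a single nonzero entry is
sparse up to every $n$, so Corollary \ref{stable}(1) gives (\ref{greedy}).

Let $t^*$ be the entrywise limit of the $t^{(k)}$. The difference $t^*-t^{(k)}$
is supported in $p>2m_{k+1}$, so it is sparse up to $m_{k+1}$. By Corollary
\ref{stable}(1) and (\ref{greedy}),
$$D_{c,t^*}(n)\leq f(n)+\delta(n)\quad(m_k\leq n<m_{k+1}),\qquad
D_{c,t^*}(n_k)\geq f(n_k)-2\delta(n_k).$$
The assertion follows.
\prend

\subsection{Fields of definition}
A form of $V$ over a subfield $K\subseteq\C$ is a $K$-subspace $V_K$ which
contains $\1$, is closed under all products and satisfies $V_K\otimes_K\C=V$.

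The algebra $U\otimes R$ and the generators (\ref{gens}) are defined over $\Q$.
Hence $\Env(\CL,\phi_{c,t})$ has a form over the field $\Q(c,t)$ generated by
$c$ and the entries of $t$. A homogeneous vector lies in its maximal ideal if
and only if it is killed by all products of modes of the generators which take
it to weight zero. These are linear conditions over $\Q(c,t)$. So $V(c,t)$ has
a natural graded form over $\Q(c,t)$. A field isomorphism which fixes $c$ and
sends $t$ to $t'$ induces a semilinear graded isomorphism between the natural
forms of $V(c,t)$ and $V(c,t')$.

In the other direction we have the following.

\begin{lmm}\label{field}
If $V(c,t)$ has a form over $K$, then the numbers $\sum_jt_{p,j}$ $(p\geq0)$
all lie in one finitely generated extension of $K$.
\end{lmm}

\pr
The eight generators lie in $V_K\otimes_KK'$ for some finitely generated
extension $K'\subseteq\C$ of $K$. Take $q=0$ and $r=p$ in (\ref{pair}). By
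Lemma \ref{basic}(2), $(\sum_jt_{p,j})\1$ is a rational linear combination of
iterated products of the generators. So it lies in
$(V_K\otimes_KK')\cap\C\1=K'\1$.
\prend

\noindent[{\bf Proof of Theorem \ref{main}}]\qquad
For (4), take $t^*$ as in Proposition \ref{growth}. For (4a), take $t^*=0$. For
(4b), put $t^*_{p,j}=1$ if $1\leq j\leq g(p+2)$, and $t^*_{p,j}=0$ otherwise.

Let $\theta=(\theta_p)_{p\geq0}$ be algebraically independent over $\Q(c)$. Let
$t$ be obtained from $t^*$ by setting $t_{p,0}=\theta_p$, and put
$V^\theta=V(c,t)$. By Proposition \ref{upper}, it is a simple self-dual VOA of
central charge $c$ which satisfies (1). The difference $t-t^*$ is sparse up to
every $n$. So (4) and (4a) follow from Corollary \ref{stable}(1), and (4b)
follows from Proposition \ref{lower}.

By Lemma \ref{field}, $V^\theta$ has no form over a field of finite
transcendence degree. A finitely presented vertex algebra is a quotient, by a
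finitely generated ideal, of a free vertex algebra on finitely many generators
with given orders of locality \cite{R1}. The free algebra is defined over $\Q$,
so such a quotient has a form over a finitely generated field. This proves (3).

For any two such sequences $\theta,\theta'$, the field isomorphism
$\Q(c,\theta)\to\Q(c,\theta')$ shows that $V^\theta$ and $V^{\theta'}$ have the
same character. Fix $\theta$, and choose a homogeneous basis of
$V^\theta_{\leq N}$ in the natural form. The finitely many structure constants
of the truncation lie in $\Q(c,\theta_0,\dots,\theta_P)$ for some $P$. If
$\theta'_p=\theta_p$ for $p\leq P$, the field isomorphism fixes these
constants, and so the two $N$-truncations are isomorphic.

The transcendence degree of $\C$ is the continuum. We can therefore choose
continuum many sequences which begin with $\theta_0,\dots,\theta_P$ and whose
remaining terms, taken all together, are algebraically independent over
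$\Q(c,\theta_0,\dots,\theta_P)$. The corresponding VOAs satisfy (2). Suppose
that $V^{\theta'}\cong V^{\theta''}$ for two different sequences of this
family. Then $V^{\theta'}$ has a form over $\Q(c,\theta'')$. By Lemma
\ref{field}, all $\theta'_p$ lie in a finitely generated extension of
$\Q(c,\theta'')$, a contradiction.
\prend

Finally, rational parameters give algebras over $\Q$ with no integral form at
any prime. For a prime $\pi$, a $\Z_{(\pi)}$-form of $V$ is a graded
$\Z_{(\pi)}$-submodule $X$ which spans $V$ over $\C$, is closed under all
products and has $X_0=\Z_{(\pi)}\1$.

\begin{prn}
For every $c\in\Q$ there is a simple self-dual VOA of central charge $c$,
satisfying (1) and (4a) of Theorem \ref{main}, which has a form over $\Q$ but
has no $\Z_{(\pi)}$-form for any prime $\pi$.
\end{prn}

\pr
Take $t_{p,0}=(p!)^{-p}$ and let all other entries be zero. Only the last
assertion remains to be proved. Suppose that $X$ is a $\Z_{(\pi)}$-form of
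$V(c,t)$, and extend the $\pi$-adic valuation to a real valuation $\nu$ of
$\C$. Write each of the eight generators as a finite linear combination of
elements of $X_2$. The coefficients have valuation at least $-C$ for some
$C\geq0$.

By (\ref{form}) and Proposition \ref{lower} with $q=0$ and $r=p$, the vector
$t_{p,0}\1$ is a sum of iterated products of at most $4p+6$ generators, with
coefficients $\pm1/k!$, $k\leq p+2$. All these products have weight zero. Hence
$$\nu(t_{p,0})\geq-C(4p+6)-(p+2).$$
For large $p$ this contradicts $\nu(t_{p,0})=-p\,\nu(p!)$.
\prend

\end{document}
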